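\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\plog}{\mathrm{polylog}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\Kb}{\overline{\bv K}}
\newcommand{\ggt}{\bv g_e\bv g_e^\top}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Spectral Sparsification in Dynamic Streams\\ in Nearly the Space of a Spanning Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a single pass algorithm that computes a $(1\pm\epsilon)$ spectral sparsifier of an unweighted graph from a stream of edge insertions and deletions using $O(\epsilon^{-2}n\log^3 n\,(\log\log n)^3)$ bits. The algorithm keeps a linear sketch of the incidence matrix and runs in polynomial time. The space bound includes its random bits and the workspace for recovery.

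Earlier algorithms [KLM+14, KMM+20] use $O(\epsilon^{-2}n\,\plog(n))$ space, and the best explicit bound we know how to obtain from them is $O(\epsilon^{-2}n\log^5 n)$ bits. Finding even a spanning forest takes $\Omega(n\log^3 n)$ bits [NY19]. For constant $\epsilon$, our result therefore determines the space complexity of both spectral and cut sparsification up to a factor of $(\log\log n)^3$.

There are two savings. Subsampling edges through random vertex colorings makes the noise in the sketch decay with the sampling rate, so fewer measurements are needed. The usual chain of coarse sparsifiers is replaced by a spectral analogue of Bor\r{u}vka's algorithm, in which a round only has to make progress in expectation.
\end{abstract}

\section{Introduction}

\subsection{Space in the Dynamic Semi-Streaming Model}
A dynamic graph stream is a sequence of insertions and deletions of edges on $n$ fixed vertices. An algorithm reads the sequence once and then answers a question about the final graph. Ahn, Guha, and McGregor \cite{AGM12a} showed that linear sketches answer many such questions in $O(n\,\plog(n))$ space.

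Since most graph problems need $\Omega(n)$ bits, the polylogarithmic factor is what separates one problem from another in this model. For spanning forests it is known exactly. The sketch of \cite{AGM12a} uses $O(n\log^3 n)$ bits, and Nelson and Yu \cite{NY19} prove that any algorithm with constant success probability needs $\Omega(n\log^3 n)$. Sawettamalya and Yu \cite{SY25} obtain nearly tight bounds for edge connectivity certificates. We study the same question for sparsifiers.

\subsection{Streaming Sparsification}
A cut sparsifier \cite{BK96} of a graph $G$ is a sparse reweighted subgraph that preserves every cut to within $1\pm\epsilon$. A spectral sparsifier \cite{ST11} preserves the entire Laplacian quadratic form. Either one has the same connected components as $G$, so it contains a spanning forest and is subject to the lower bound of \cite{NY19}.

Cut sparsifiers were computed in dynamic streams with $O(\epsilon^{-2}n\,\plog(n))$ space in \cite{AGM12b,GKP12}. Kapralov, Lee, Musco, Musco, and Sidford \cite{KLM14} achieved this for spectral sparsifiers, with $O(\epsilon^{-2}n^2\plog(n))$ recovery time. Theirs is the work closest to ours. Kapralov et al.\ \cite{KMM20} later made recovery nearly linear. Neither main theorem specifies the power of $\log n$. Instantiating \cite{KLM14} with CountSketch gives $O(\epsilon^{-2}n\log^5 n)$ bits before any charge for randomness (see Section~\ref{sec:overview}), and we know of no better bound.

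Another line of work allows arbitrary updates to edge weights. In that model cut sparsifiers still fit in $O(\epsilon^{-2}n\,\plog(n))$ space \cite{CKL22,LMW26}, while spectral sparsifiers of constant accuracy have sketching dimension $\tilde\Theta(n^{6/5})$ \cite{CKL22,CCY26}. These results do not address the logarithmic gap for unweighted graphs.

\subsection{Our Contribution}
We close that gap up to $\log\log n$ factors.

\begin{theorem}[Main Result]\label{thm:main}
For any $0<\epsilon<1$, there is an algorithm that makes one pass over a stream of edge insertions and deletions for an unweighted graph $G$, maintains a linear sketch of it, and with high probability recovers a reweighted subgraph $H$ that has $O(\epsilon^{-2}n\log n)$ edges and is a $(1\pm\epsilon)$ spectral sparsifier of $G$. Including random bits and recovery, it uses
\[
O\Big(n\log^3 n\,(\log\log n)^2\,\big(\epsilon^{-2}+\log\log n\big)\Big)
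\]
bits of space. Updates and recovery take $\poly(n)$ time.
\end{theorem}

This improves on $\epsilon^{-2}n\log^5 n$ by a factor of $\Omega(\log^2 n/(\log\log n)^3)$. For constant $\epsilon$, it shows with \cite{NY19} that finding a cut or spectral sparsifier takes $n\log^{3+o(1)}n$ bits. The theorem has two limitations. Recovery is slower than in \cite{KLM14,KMM20}. We also do not claim optimality as $\epsilon\to0$, where the best lower bound we know that grows with $1/\epsilon$ is $\Omega(\epsilon^{-2}n\log n)$ \cite{CKST19}.

From \cite{KLM14} we take the idea of testing for an edge by multiplying a sketch of a subsampled incidence matrix by a vector of electrical potentials. Several other ingredients have precedents. Sampling by vertex colors has been used to count triangles and edges \cite{PT12,BHR18}. Random induced subgraphs are used to make edges easier to recover in \cite{FKN21,CKL22}. The link between signal-to-noise ratio and the number of measurements in sparse recovery is studied in \cite{PW12}. Our rounds are modeled on the use of Bor\r{u}vka's algorithm in \cite{AGM12a}, and we analyze them with a trace potential of the kind used for offline sparsification in \cite{BSS12,ALO15,LS15}. What is new is the edge sampler of Theorem~\ref{thm:sampler} and the construction of a coarse approximation in Theorem~\ref{thm:coarse}.

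\subsection{Road Map}
\begin{description}
\item[Section \ref{sec:prelim}] Fix notation, recall standard tools, and define colored samples.
\item[Section \ref{sec:overview}] Explain the two savings informally.
\item[Section \ref{sec:main}] State the two components of the algorithm and derive Theorem~\ref{thm:main}.
\item[Section \ref{sec:coarse}] Build a constant factor approximation from the sampler.
\item[Section \ref{sec:sampler}] Build the sampler.
\item[Section \ref{sec:weighted}] Extend the result to weighted graphs.
\item[Section \ref{sec:random}] Show that the sampler's random bits fit in the space bound.
\end{description}

\section{Notation and Preliminaries}\label{sec:prelim}
Logarithms are base 2 and $n$ is sufficiently large. ``With high probability'' means with probability $1-n^{-c}$, where $c$ can be made any constant by adjusting the other constants. The stream is fixed in advance and describes a simple graph $G=([n],E)$. We assume $n^{-1/2}\le\epsilon\le1/2$. For smaller $\epsilon$ one can store and return $G$ itself.

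\subsection{Graph Notation}
Each of the $\binom n2$ \emph{pairs} $e=(u,v)$ has a fixed orientation and a vector $\bv b_e=\bv 1_u-\bv 1_v$. We reserve the word \emph{edge} for members of $E$. The incidence matrix $\bv B$ has a row for each pair, equal to $\bv b_e^\top$ for edges and zero otherwise. The Laplacian is $\bv L=\bv B^\top\bv B$, and its nonzero eigenvalues lie in $[n^{-2},n]$. A reweighted subgraph $H$ is a $(1\pm\epsilon)$ spectral sparsifier if $(1-\epsilon)\bv L\preceq\bv L_H\preceq(1+\epsilon)\bv L$.

For an edge $e$, let $\bv g_e=\bv L^{+/2}\bv b_e$, and let $\tau_e=\norm{\bv g_e}^2\ge1/n$ be its effective resistance. Matrices built from these vectors are viewed as operators on the range of $\bv L$. Thus
\[
\sum_{e\in E}\ggt=\bv I,\qquad \sum_{e\in E}\tau_e\le n .
\]

\subsection{Potentials}\label{sec:potentials}
A \emph{potential} for the pair $e=(u,v)$ is a vector $\bv x\in[0,1]^n$ with $\bv x(u)=1$ and $\bv x(v)=0$. Its \emph{energy} is $\en(\bv x)=\bv x^\top\bv L\bv x\le n^2/2$. If $e$ is an edge, Cauchy--Schwarz gives $\en(\bv x)\ge1/\tau_e\ge1$.

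Our approximations to $\bv L$ all have the form $\bv K=\gamma\bv I+\bv L'$, where $\gamma>0$ and $\bv L'$ is the Laplacian of a reweighted subgraph of $G$. Such a matrix preserves the range of $\bv L$. On that range, define
\[
\Kb=\bv L^{+/2}\bv K\bv L^{+/2},\qquad \bv A=\Kb^{-1},\qquad m_k(e)=\bv g_e^\top\bv A^k\bv g_e .
\]
These quantities appear only in the analysis. For an edge $e$ and $\bv y=\bv K^{-1}\bv b_e$, we have $m_1(e)=\bv b_e^\top\bv y$ and $m_2(e)=\bv y^\top\bv L\bv y$.

Given $\bv K$ and any pair $e=(u,v)$, the algorithm computes $\bv y$ to a small inverse polynomial error. It shifts and scales $\bv y$ to have values $1$ at $u$ and $0$ at $v$, and truncates all entries to $[0,1]$. Call the resulting potential $\bv x_e$. It also rounds an upper estimate of $\bv b_e^\top\bv y$ up to a power of two, $\tilde\tau_e$. Truncation does not increase energy, so every edge satisfies
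\begin{equation}\label{eq:potential}
m_1(e)\le\tilde\tau_e\le4m_1(e),\qquad \en(\bv x_e)\le 2m_2(e)/m_1(e)^2 ,
\end{equation}
where the constants absorb numerical error. The eigenvalues of $\bv K$ will always lie between $1/\poly(n)$ and $\poly(n)$. Richardson iteration with $O(\log n)$-bit numbers therefore produces $\bv x_e$ and $\tilde\tau_e$ deterministically, in polynomial time and $O(n\log n)$ extra bits. We recompute them whenever they are needed.

\subsection{Vector Sketches and Matrix Concentration}
\begin{lemma}[\cite{AMS99,CCF04}]\label{lem:vector}
There are random $\{0,\pm1\}$ matrices, described by $O(\log^2n)$ bits, that give the following with high probability when applied to a fixed $\bv y\in\mathbb R^{\binom n2}$.
\begin{enumerate}
\item[(a)] The AMS sketch has $O(\log n)$ rows and yields a number in $[\norm{\bv y}^2,2\norm{\bv y}^2]$.
\item[(b)] CountSketch has $O(\eta^{-2}\log n)$ rows and yields every entry of $\bv y$ to within $\eta\norm{\bv y}$.
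\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{Tro12}]\label{lem:tropp}
All matrices below are symmetric of dimension at most $n$. Let $\phi(a,R)=(e^{aR}-1)/R$.
\begin{enumerate}
\item[(a)] If $\bv H$ is fixed, $a>0$ and $0\preceq\bv Y\preceq R\bv I$, then $\E\tr e^{\bv H+a\bv Y}\le\tr e^{\bv H+\phi(a,R)\E\bv Y}$.
\item[(b)] If the $\bv Y_i$ are independent and $0\preceq\bv Y_i\preceq R\bv I$, then with high probability $\norm{\sum\bv Y_i}=O(\norm{\sum\E\bv Y_i}+R\log n)$.
\item[(c)] If the $\bv Y_i$ are independent with mean zero and $\bv Y_i\preceq R\bv I$, then with high probability $\lambda_{\max}(\sum\bv Y_i)\le O\big(\sqrt{\norm{\sum\E\bv Y_i^2}\log n}+R\log n\big)$.
\end{enumerate}
\end{lemma}

\subsection{Colored Samples}
We use levels $j=0,\dots,J$, where $J=\lceil3\log n\rceil$. Level $j$ is \emph{low} if $j\le100\log\log n$ and \emph{high} otherwise. Set
\[
\chi_j=\begin{cases}1&j\text{ low},\\ 2^{\lfloor0.9j\rfloor}&j\text{ high},\end{cases}\qquad \pi_j=\chi_j2^{-j}.
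\]
At level $j$, every vertex receives one of $\chi_j$ colors uniformly at random, and every pair flips a coin with heads probability $\pi_j$. All choices are independent. Let $S_j$ be the set of pairs that are monochromatic and have heads at level $j$. Given \emph{rates} $q_e=2^{-j(e)}$, the \emph{colored sample} is
\[
S=\{e\in E: e\in S_{j(e)}\}.
\]
An edge $e$ lies in $S$ with probability $q_e$. These events are pairwise independent, since two distinct pairs are both monochromatic at level $j$ with probability $\chi_j^{-2}$, whether or not they share a vertex. They are far from mutually independent, but they have the upper tails we need.

\begin{lemma}[Upper Tails for Colored Samples]\label{lem:tail}
Consider $T\le\poly(n)$ rounds. Before round $i$, the history determines rates $q_{i,e}$ and PSD matrices $\bv M_{i,e}$, of a common dimension at most $n$, such that
\[
\norm{\bv M_{i,e}}\le1,\qquad \bv P_i:=\sum_{e\in E}q_{i,e}\bv M_{i,e}\preceq\nu\bv I .
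\]
Given the history, $S^i$ is a colored sample with these rates. Let $\bv X_i=\sum_{e\in S^i}\bv M_{i,e}$. With high probability:
\begin{enumerate}
\item[(a)] If $\nu=1$, then $\lambda_{\max}\big(\sum_i(\bv X_i-\bv P_i)\big)\le O(\sqrt{T\log n}+\log n)$. In particular, $\norm{\bv X_1}=O(\log n)$.
\item[(b)] If $\nu\le1/2$, then $\norm{\sum_i\bv X_i}\le C_0(T\sqrt\nu+\log n)/\log(1/\nu)$ for a constant $C_0$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:tail}.

\section{Algorithm Overview}\label{sec:overview}

\subsection{Five Logarithms}
The algorithm of \cite{KLM14} samples each edge at a rate $q\approx\epsilon^{-2}\tau_e\log n$, following \cite{SS11}. To learn whether a sampled pair $e$ is an edge, it multiplies a sketch of the subsampled incidence matrix by a potential $\bv x_e$ and reads coordinate $e$ with a heavy hitters algorithm. The potential comes from a coarse sparsifier, which is built along the chain $\bv L+\gamma\bv I$ of Miller and Peng \cite{MP12}, halving $\gamma$ at each step.

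This takes $O(\log n)$ steps, $O(\log n)$ rates per step, and a CountSketch per rate with $O(\epsilon^{-2}\log n)$ buckets and $O(\log n)$ repetitions. Each row of the sketch holds $n$ counters of $O(\log n)$ bits. The product is $O(\epsilon^{-2}n\log^5n)$. We nearly remove the factors due to the repetitions and to the chain.

\subsection{Sampling with Less Noise}
We split the sampling into independent pieces, each of rate $q=2^{-j}\approx1/\en(\bv x_e)$. In one piece, the edge $e$ contributes $1$ to the sketched vector, and the other sampled edges contribute noise of energy about $1$. A measurement then reveals only a constant number of bits, which is why $\log n$ repetitions are used.

In a colored sample there are no edges between color classes. We can therefore set $\bv x_e$ to zero outside the class of $e$ at no cost. This divides the noise from edges disjoint from $e$ by $\chi_j\approx2^{0.9j}$. It does not help with edges that touch $e$. To handle those, we pass the potential through a steep ramp, after which all their contributions are integers and only a few are nonzero.

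What remains is a sparse integer vector plus noise of size $2^{-\Omega(j)}$. Each measurement now reveals $\Omega(j)$ bits, so about $(\log n)/j$ measurements suffice. The sum over all levels is about $\log n\log\log n$, compared with $\log^2n$ before.

\subsection{Growing a Coarse Approximation}
Each step of the chain in \cite{KLM14} builds a full sparsifier, which would cost $\log n$ of our pieces. We use one piece per round instead. We start with $\bv K$ far below $\bv L$, sample edges using the potentials of $\bv K$, and add them to $\bv K$.

These potentials may be poor, and then the available rates $1/\en(\bv x_e)$ are much smaller than $\tau_e$. However, a potential is poor because it leans toward directions in which $\bv K$ is too small, and those are the directions in which edges are needed. We show that one round shrinks $\tr\bv A^p$ by a constant factor in expectation until it is $O(n)$, regardless of the quality of $\bv K$. This trace plays the role of the number of components in Bor\r{u}vka's algorithm. After $O(\log n)$ rounds a $\Lambda$-approximation has become a $\sqrt\Lambda$-approximation, so $O(\log\log n)$ such phases reach a constant.

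\section{Sparsifier Construction}\label{sec:main}
We now state the two components and deduce the main result. The first recovers almost all of a colored sample whose rates are chosen after the stream.

\begin{theorem}[Edge Sampler]\label{thm:sampler}
Let $\mu\ge1$, and let $t=O(\log n)$ be an integer with $t\ge18\mu$. There is a linear sketch of $\bv B$ and a polynomial time procedure \texttt{SampleEdges}, together using $O(tn\log^2n\log\log n)$ bits including randomness, with the following property.

Suppose each pair $e$ is given a rate $q_e$ and a potential $\bv x_e$, independently of the sketch's randomness, and that $q_e\en(\bv x_e)\le\mu$ for all $e\in E$. Then the execution can be coupled with a colored sample $S$ with these rates and a subset $F\subseteq S$, so that the output equals $F$ with high probability and, for every edge,
\[
\Pr[e\in S\setminus F]\le\delta_eq_e,\qquad \delta_e=2^{1-t}+2\min\{q_e^{3/4},\log^{-2}n\}.
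\]
\end{theorem}

We make polynomially many calls, each to a fresh sketch. It therefore suffices to analyze the execution in which every call returns $F$.

We record two consequences of Lemma~\ref{lem:tail}(a). First, the hypothesis gives $q_e\le\mu\tau_e$ for all edges. Applying the lemma to $\bv M_e=\ggt/(\mu\tau_e)$ and taking a trace shows that, with high probability,
\begin{equation}\label{eq:size}
|S|=O(\mu n\log n).
\end{equation}
Second, we always take $t\ge2\log\log n$, so $\delta_e=O(\log^{-2}n)$. Let the $\bv M_f$ satisfy the lemma's hypotheses with $\nu=1$, and let $\Gamma=\norm{\sum_{f\in S}\bv M_f}$. Then $\Gamma=O(\log n)$ with high probability and $\Gamma\le n^2$ always. Since $q_e\ge2^{-J}$,
\begin{equation}\label{eq:drop}
\E\big[\Gamma\cdot\mathbf 1\{e\in S\setminus F\}\big]=O(q_e/\log n).
\end{equation}
This bound lets us tolerate arbitrary correlations among the missed edges.

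\begin{theorem}[Coarse Approximation]\label{thm:coarse}
There is a constant $\Lambda_0$ and a linear sketch of $\bv B$ from which, with high probability and in polynomial time, one can recover a matrix $\bv K$ as in Section~\ref{sec:potentials} with $\Lambda_0^{-1}\bv I\preceq\Kb\preceq\bv I$. The total space is $O(n\log^3n(\log\log n)^3)$ bits.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We obtain error $O(\epsilon)$, which suffices after rescaling. Let $s=1$ if $\epsilon\ge\log^{-3}n$, and let $s=\lceil\log n\rceil$ otherwise. In both cases $s=O(\epsilon^{-1/3})$. For a large constant $C$, set
\[
T=\Big\lceil\frac{C\log n}{s\epsilon^2}\Big\rceil,\qquad \mu=16\Lambda_0s,\qquad t=\Big\lceil18\mu+\log\frac{\log^2n}{\epsilon}\Big\rceil .
\]
During the stream, maintain the sketch of Theorem~\ref{thm:coarse} and $T$ independent samplers. We have $t=O(\log\log n)$ when $s=1$, and $t=O(s)$ otherwise. Hence $Tt=O(\epsilon^{-2}\log n\log\log n)$, which gives the claimed space.

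After the stream, recover $\bv K$ and condition on its guarantee. Then $\bv I\preceq\bv A\preceq\Lambda_0\bv I$, so \eqref{eq:potential} gives, for every edge,
\[
\tau_e\le\tilde\tau_e\le4\Lambda_0\tau_e,\qquad\en(\bv x_e)\le8\Lambda_0/\tilde\tau_e .
\]
Let $q_e$ be the smallest rate that is at least $s\min\{\tilde\tau_e,\epsilon^2\}$. For an edge this quantity lies in $[1/n,1]$, so $q_e$ is at most twice it, and $q_e\en(\bv x_e)\le\mu$. Run all $T$ samplers, obtaining sets $F^i\subseteq S^i$.

Call an edge \emph{heavy} if $\tilde\tau_e\ge\epsilon^2$ and \emph{light} otherwise. A heavy edge gets weight $1$ in $H$ if it is returned at least once. A light edge gets weight $1/(Tq_e)$ for each time it is returned. Each sampler returns a given heavy edge with probability at least $s\epsilon^2/2$, so with high probability all heavy edges are found.

For the light edges, define
\[
\bv P=\sum_{e\text{ light}}\ggt,\qquad
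\bv X_i=\sum_{e\in S^i\text{ light}}\frac{\ggt}{q_e},\qquad
\bv X_i'=\sum_{e\in F^i\text{ light}}\frac{\ggt}{q_e},\qquad \bv D_i=\bv X_i-\bv X_i' .
\]
We must show $\norm{\sum_i\bv X_i'-T\bv P}=O(\epsilon T)$. Light edges have $\tau_e/q_e\le1/s$, so Lemma~\ref{lem:tail} applies to the $\bv X_i$ with $\nu=1$. Pairwise independence gives $\E(\bv X_i-\bv P)^2\preceq\bv I/s$.

\emph{Lower bound.} A light edge has $q_e\le2s\epsilon^2=O(\epsilon^{5/3})$, so $\delta_e=O(\epsilon)$. Thus $\E\bv X_i'\succeq\bv P-O(\epsilon)\bv I$. Since $\bv D_i^2\preceq\norm{\bv X_i}\bv D_i$, inequality \eqref{eq:drop} gives $\E\bv D_i^2\preceq O(1/\log n)\bv I$. Therefore
\[
\E(\bv X_i'-\E\bv X_i')^2\preceq\E(\bv X_i'-\bv P)^2\preceq2\E(\bv X_i-\bv P)^2+2\E\bv D_i^2\preceq O(1/s)\bv I .
\]
Apply Lemma~\ref{lem:tropp}(c) to the matrices $\E\bv X_i'-\bv X_i'\preceq\bv I$. The deviation is $O(\sqrt{(T/s)\log n}+\log n)=O(\epsilon T)$.

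\emph{Upper bound.} Since $\bv X_i'\preceq\bv X_i$, it suffices to show $\sum_i\bv X_i\preceq T\bv P+O(\epsilon T)\bv I$. For $s=1$ this is Lemma~\ref{lem:tail}(a). Otherwise, replace $\bv X_i$ by zero whenever its norm exceeds the $O(\log n)$ bound of that lemma. With high probability nothing changes. The truncated matrices have mean at most $\bv P$ and second moment about $\bv P$ at most $(2/s)\bv I$. Lemma~\ref{lem:tropp}(c) bounds the deviation by $O(\sqrt{(T/s)\log n}+\log^2n)$. This is $O(\epsilon T)$ because $\epsilon<\log^{-3}n$.

\emph{Sparsity.} There are at most $\epsilon^{-2}\sum_{e\in E}\tilde\tau_e=O(\epsilon^{-2}n)$ heavy edges. Each returned light edge adds $\tau_e/q_e=\Omega(1/s)$ to $\tr\sum_i\bv X_i'=O(Tn)$. So there are $O(sTn)=O(\epsilon^{-2}n\log n)$ of them.
\end{proof}

\section{Growing a Coarse Approximation}\label{sec:coarse}
This section proves Theorem~\ref{thm:coarse}. Each execution of the following round consumes its own AMS sketch of $\bv B$ and its own sampler, with $\mu=1$ and $t=18+\lceil2\log\log n\rceil$.

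\begin{framed}
\noindent$\texttt{GrowRound}(\bv K,p)$:
\begin{enumerate}
\item For each pair $e$, let $\bv x_e$ and $\tilde\tau_e$ be computed from $\bv K$. Multiply the AMS sketch by $\bv x_e$ to obtain $\hat\en_e\in[\en(\bv x_e),2\en(\bv x_e)]$.
\item Let $q_e$ be the largest rate that is at most $1/\max\{1,\hat\en_e\}$, and let $w_e=1/\max\{q_e,\tilde\tau_e\}$.
\item Obtain $F$ from \texttt{SampleEdges}. Return $\bv K'=\bv K+\frac1p\sum_{e\in F}w_e\bv b_e\bv b_e^\top$.
\end{enumerate}
\end{framed}

The estimates in Step 1 are all valid with high probability. In the analysis we replace any invalid estimate by the true energy. Every edge then satisfies $1/4\le q_e\en(\bv x_e)\le1$, so Theorem~\ref{thm:sampler} applies.

\subsection{Progress in One Round}
\begin{lemma}\label{lem:round}
There is an absolute constant $c_0>0$ such that, for every $\bv K$ and every integer $p\ge2$,
\[
\E\tr(\bv A')^p\le(1-c_0)\tr\bv A^p+n ,
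\]
where $\bv A$ and $\bv A'$ correspond to $\bv K$ and $\bv K'$.
\end{lemma}

\begin{proof}
Write $\Phi=\tr\bv A^p$ and $\Phi'=\tr(\bv A')^p$. Let $\beta_e=1/(q_ew_e)=\max\{1,\tilde\tau_e/q_e\}$. By \eqref{eq:potential}, $1/q_e\le8m_2(e)/m_1(e)^2$, and so
\begin{equation}\label{eq:beta}
m_1(e)/q_e\le\beta_e\le1+32\,m_2(e)/m_1(e).
\end{equation}
Cauchy--Schwarz shows that $m_{k+1}(e)/m_k(e)$ is nondecreasing in $k$. Hence $m_2(e)m_{p-1}(e)/m_1(e)\le m_p(e)$. Since $\sum_em_k(e)=\tr\bv A^k$,
\begin{equation}\label{eq:psi}
\Psi:=\sum_{e\in E}\beta_em_{p-1}(e)\le\tr\bv A^{p-1}+32\Phi\le33\Phi+n .
\end{equation}
This is the inequality that pays for poor potentials.

\emph{A quadratic upper bound.} Let $\bv y_e=\bv A^{1/2}\bv g_e$ and $\bv Y=\sum_{e\in F}w_e\bv y_e\bv y_e^\top$. Then $\bv A'=\bv A^{1/2}(\bv I+\bv Y/p)^{-1}\bv A^{1/2}$. The Lieb--Thirring inequality \cite{LT76} says that $\tr(\bv A^{1/2}\bv C\bv A^{1/2})^p\le\tr(\bv A^p\bv C^p)$ for PSD $\bv A,\bv C$. Together with $(1+y/p)^p\ge1+y$ for $y\ge0$, it gives
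\[
\Phi'\le\tr\big(\bv A^p(\bv I+\bv Y)^{-1}\big)=\sum_i\alpha_i^p\,\bv z_i^\top(\bv I+\bv Y)^{-1}\bv z_i ,
\]
where the $\bv z_i$ are orthonormal eigenvectors of $\bv A$ with eigenvalues $\alpha_i$. For any vector $\bv z$ and any reals $f_e$,
\begin{equation}\label{eq:variational}
\bv z^\top(\bv I+\bv Y)^{-1}\bv z\le\Big\|\bv z-\sum_{e\in F}f_e\bv y_e\Big\|^2+\sum_{e\in F}\frac{f_e^2}{w_e}.
\end{equation}
Indeed, Cauchy--Schwarz bounds $(\bv x^\top\bv z)^2$ by the right side times $\bv x^\top(\bv I+\bv Y)\bv x$, and we take $\bv x=(\bv I+\bv Y)^{-1}\bv z$.

For $U\subseteq E$, let $\bv Z_U=\sum_{e\in U}\ggt/q_e$. Define a Euclidean norm on symmetric matrices by
\[
\norm{\bv Z}_*^2=\tr(\bv A^{p-1}\bv Z\bv A\bv Z)=\sum_{i,k}\alpha_i^{p-1}\alpha_k(\bv z_i^\top\bv Z\bv z_k)^2 .
\]
Apply \eqref{eq:variational} to $\bv z_i$ with $f_e=\zeta\alpha_i^{-1/2}(\bv g_e^\top\bv z_i)/q_e$, where $\zeta>0$ is chosen below. Then $\sum_{e\in F}f_e\bv y_e=\zeta\alpha_i^{-1/2}\bv A^{1/2}\bv Z_F\bv z_i$. Expanding and summing with weights $\alpha_i^p$ gives
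\begin{equation}\label{eq:quadratic}
\Phi'\le\Phi-2\zeta\tr(\bv A^p\bv Z_F)+\zeta^2\Big(\norm{\bv Z_F}_*^2+\sum_{e\in F}\frac{\beta_em_{p-1}(e)}{q_e}\Big).
\end{equation}
Each edge lies in $F$ with probability between $q_e/2$ and $q_e$. So $\E\tr(\bv A^p\bv Z_F)\ge\Phi/2$, and the last sum has mean at most $\Psi$. It remains to bound $\norm{\bv Z_F}_*^2\le2\norm{\bv Z_S}_*^2+2\norm{\bv Z_D}_*^2$, where $D=S\setminus F$.

\emph{The full sample.} Pairwise independence and \eqref{eq:beta} give
\[
\E\norm{\bv Z_S}_*^2\le\norm{\bv I}_*^2+\sum_e\frac{\norm{\ggt}_*^2}{q_e}=\Phi+\sum_e\frac{m_1(e)m_{p-1}(e)}{q_e}\le\Phi+\Psi .
\]

\emph{The missed edges.} Let $\bv A_i=\sum_{k:\alpha_k\le\alpha_i}\alpha_k\bv z_k\bv z_k^\top$. If $\alpha_k>\alpha_i$, then $\alpha_i^{p-1}\alpha_k\le\alpha_k^{p-1}\alpha_i$, because $p\ge2$. Since $\bv Z_D$ is symmetric, it follows that
\[
\norm{\bv Z_D}_*^2\le2\sum_i\alpha_i^{p-1}\norm{\bv A_i^{1/2}\bv Z_D\bv z_i}^2 .
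\]
Fix $i$ and put
\[
\bv M_e=\frac{\bv A_i^{1/2}\ggt\bv A_i^{1/2}}{q_e(\alpha_i+\beta_e)},\qquad\Gamma_i=\Big\|\sum_{e\in S}\bv M_e\Big\| .
\]
We have $\norm{\bv M_e}\le1$ by \eqref{eq:beta}, and $\sum_eq_e\bv M_e\preceq\bv A_i/\alpha_i\preceq\bv I$. So \eqref{eq:drop} applies to $\Gamma_i$. Testing against a unit vector and using Cauchy--Schwarz,
\[
\norm{\bv A_i^{1/2}\bv Z_D\bv z_i}^2\le\Gamma_i\sum_{e\in D}\frac{(\alpha_i+\beta_e)(\bv g_e^\top\bv z_i)^2}{q_e}.
\]
Taking expectations and summing over $i$,
\[
\E\norm{\bv Z_D}_*^2\le O\Big(\frac1{\log n}\Big)\sum_{i,e}\alpha_i^{p-1}(\alpha_i+\beta_e)(\bv g_e^\top\bv z_i)^2=O\Big(\frac{\Phi+\Psi}{\log n}\Big).
\]

Substituting these bounds and \eqref{eq:psi} into \eqref{eq:quadratic} gives $\E\Phi'\le(1-\zeta)\Phi+C\zeta^2(\Phi+n)$ for an absolute constant $C\ge1$. Take $\zeta=1/(2C)$.
\end{proof}

\subsection{Improving the Approximation Factor}
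Lemma~\ref{lem:round} raises the small eigenvalues of $\Kb$. The step size $1/p$ keeps the large ones from growing too fast.

\begin{lemma}\label{lem:phase}
There are constants $C_1,C_2,\Lambda_0$ for which the following holds. Suppose $\Lambda_0\le\Lambda\le n^6$ and $\Lambda^{-1}\bv I\preceq\Kb\preceq\bv I$. Let $p$ be the smallest power of two that is at least $C_1\log n/\log\Lambda$. After $T=\lceil C_2\log n\rceil$ successive calls to \texttt{GrowRound} with parameter $p$, with high probability $\Lambda^{-1/4}\bv I\preceq\Kb\preceq\Lambda^{1/4}\bv I$.
\end{lemma}

\begin{proof}
Let $\lambda=\Lambda^{1/4}$. We choose $C_1\ge\max\{12,16C_0\}$ large, then $C_2$, then $\Lambda_0$. In particular, $p\ge2$.

Initially $\tr\bv A^p\le n\Lambda^p\le n^{2C_1+1}$. By Lemma~\ref{lem:round}, its final expectation is at most $(1-c_0)^Tn^{2C_1+1}+n/c_0$, which is $O(n)$ for large $C_2$. Since $\lambda^p\ge n^{C_1/4}$, Markov's inequality gives $\norm{\bv A}\le\lambda$ with high probability. This is the lower bound.

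For the upper bound, let $\bv M_{i,e}=w_e\ggt/\lambda$ in each round up to and including the first round that violates $\Kb\preceq\lambda\bv I$. Let $\bv M_{i,e}=0$ afterwards. At the start of each of those rounds, $\tilde\tau_e\ge m_1(e)\ge\tau_e/\lambda$, so $\norm{\bv M_{i,e}}\le1$. Also $q_ew_e\le1$, so Lemma~\ref{lem:tail}(b) applies with $\nu=1/\lambda$. Take $\Lambda_0$ large enough that $\lambda\ge2$ and $T\le\sqrt\lambda\log n$. With high probability, the total added to $\Kb$ in those rounds has norm at most
\[
\frac\lambda p\cdot\frac{2C_0\log n}{\log\lambda}\le\frac{8C_0}{C_1}\lambda\le\frac\lambda2 .
\]
As $1+\lambda/2\le\lambda$, no violation occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
Start with $\bv K=n^{-2}\bv I$, so that $n^{-3}\bv I\preceq\Kb\preceq\bv I$, and choose $\Lambda\in[n^3,n^6]$ of the form $2^{2^k}$. While $\Lambda\ge\Lambda_0$, apply Lemma~\ref{lem:phase}, multiply $\bv K$ by $\Lambda^{-1/4}$, and replace $\Lambda$ by $\sqrt\Lambda$. This preserves $\Lambda^{-1}\bv I\preceq\Kb\preceq\bv I$ and ends after $O(\log\log n)$ phases.

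There are $O(\log n\log\log n)$ rounds. Their sketches are maintained side by side in one pass, and each takes $O(n\log^2n(\log\log n)^2)$ bits.

The scaling factors multiply to at least $n^{-3}$, so $\bv K\succeq n^{-5}\bv I$ throughout. Hence each $w_e$ is a power of two between $1/\poly(n)$ and $2^J$. It follows that $\norm{\bv K}\le\poly(n)$ and that edge weights have $O(\log n)$ bits. By \eqref{eq:size}, a round adds $O(n\log n)$ edges, so $\bv K$ also fits in the stated space.
\end{proof}

\section{Streaming Edge Sampling}\label{sec:sampler}
We turn to Theorem~\ref{thm:sampler}. The colorings are fully random and stored explicitly. In this section we only use $(t+1)$-wise independence of the coins. Section~\ref{sec:random} specifies the coins and supplies the coupling. Let $\bv B_j$ be $\bv B$ with the rows outside $S_j$ set to zero.

For a high level $j$, fix a prime $Q\in[2^{j/100},2^{1+j/100}]$, so that $Q\ge\log n$. Let $d=\lceil2\log n/\log Q\rceil=O((\log n)/j)$, and assign distinct nonzero elements $\omega_f\in\mathbb F_{Q^d}$ to the pairs. A vector $\bv z$ over $\mathbb F_Q$ with at most $4t$ nonzeros is determined by the sums $\sum_f\bv z(f)\omega_f^i$ for $i=1,\dots,8t$. BCH syndrome decoding \cite{MS77} recovers it in $\poly(n)$ time and $\plog(n)$ space. Writing these sums in a basis over $\mathbb F_Q$ gives a matrix $\bv V$ with $8td$ rows and entries in $\{0,\dots,Q-1\}$. We treat $\bv V$ as an integer matrix.

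\begin{framed}
\noindent\texttt{MaintainSampler}: For each level $j$, maintain $\bv\Pi_j\bv B_j$ over the integers, with $\bv\Pi_j$ as follows.
\begin{enumerate}
\item If $j$ is low, $\bv\Pi_j$ consists of an AMS sketch and a CountSketch with $\eta=1/(8\sqrt t)$.
\item If $j$ is high, $\bv\Pi_j$ has two kinds of rows.
\begin{enumerate}
\item \emph{Syndrome rows.} Draw a random sign $\sigma(w)$ for each vertex. Take $\bv V$ with column $(w,w')$ multiplied by $\sigma(w)\sigma(w')$.
\item \emph{Check rows.} There are $Cd$ of these, for a large constant $C$. Each draws its own independent uniform values $a(w)\in\{-Q,\dots,Q\}$ and has entry $a(w)a(w')$ in column $(w,w')$.
\end{enumerate}
\end{enumerate}

\noindent\texttt{SampleEdges}: For each pair $e=(u,v)$, let $q_e=2^{-j}$. If $e\in S_j$, test it as follows. Output the accepted pairs.
\begin{enumerate}
\item If $j$ is low, compute the sketch of $\bv y=\bv B_j\bv x_e$. Accept if the estimate of $\norm{\bv y}^2$ is at most $6t$ and the estimate of $\bv y(e)$ exceeds $1/2$.
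\item If $j$ is high, divide $[1/3,2/3]$ into $4t$ equal windows. For each window:
\begin{enumerate}
\item Let $\rho$ be $0$ below the window, $1$ above it, and linear on it. Let $\bv x'(w)=\rho(\bv x_e(w))$ if $w$ has the color of $u$, and $\bv x'(w)=0$ otherwise. Compute the sketch of $\bv y=\bv B_j\bv x'$.
\item Round the syndrome measurements to the nearest integers, reduce modulo $Q$, decode, and undo the signs. Skip this window unless the result is a $\{0,\pm1\}$ vector $\hat{\bv z}$ with $\hat{\bv z}(e)=1$.
\item Accept if every check row has inner product in $(-1/2,1/2)$ with $\bv y-\hat{\bv z}$.
\end{enumerate}
\end{enumerate}
\end{framed}

\subsection{Implementation in the Semi-Streaming Model}
An update to a pair changes two columns of $\bv\Pi_j\bv B_j$ at each level where the pair is sampled. The total number of rows is
\[
\sum_{j\text{ low}}O(t\log n)+\sum_{j\text{ high}}O\Big(\frac{t\log n}{j}\Big)=O(t\log n\log\log n).
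\]
Each row holds $n$ integers of $O(\log n)$ bits. The colors, signs and values $a(w)$ take $O(n\log n+nd\log Q)=O(n\log n)$ bits per level. Apart from the coins, the space is therefore $O(tn\log^2n\log\log n)$. Pairs are tested one at a time, each in polynomial time and $O(n\log n)$ further bits.

\subsection{Correctness}
\begin{lemma}\label{lem:sound}
With high probability, no pair outside $E$ is accepted.
\end{lemma}
\begin{proof}
Let $e=(u,v)\notin E$, so that $\bv y(e)=0$ in every test of $e$. At a low level, acceptance requires $\norm{\bv y}^2\le6t$. The estimate of $\bv y(e)$ is then at most $\sqrt6/8<1/2$, so $e$ is rejected.

At a high level, fix a window and condition on everything except the check rows. This determines $\bv y-\hat{\bv z}$, whose entry at $e$ is $-1$. Its inner product with a check row has the form
\[
a(u)\big(c_1-a(v)\big)+c_2,
\]
where $c_1$ depends on neither $a(u)$ nor $a(v)$, and $c_2$ does not depend on $a(u)$. At most two values of $a(v)$ give $|c_1-a(v)|<1$. For any other value, at most one value of $a(u)$ passes the check. So a row passes with probability at most $3/(2Q+1)\le Q^{-1/2}$, and all rows pass with probability at most $Q^{-Cd/2}\le n^{-C}$. Take a union bound over pairs and windows.
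\end{proof}

\begin{lemma}\label{lem:complete}
Let $e\in E$ have rate $q=2^{-j}$. Given $e\in S_j$, the probability that $e$ is rejected is at most $2^{-t}+n^{-c}$ if $j$ is low, and at most $2^{1-t}+q^{3/4}$ if $j$ is high.
\end{lemma}
\begin{proof}
Condition on $e=(u,v)\in S_j$ throughout. If $Y$ is a sum of $t$-wise independent variables in $[0,1]$ and $\E Y\le9\mu$, then
\begin{equation}\label{eq:scalar}
\Pr[Y\ge2t]\le(9\mu/t)^t\le2^{-t}.
\end{equation}
To see this, sum the products of all ordered $t$-tuples of distinct summands. The result has mean at most $(9\mu)^t$. When $Y\ge2t$, it is at least $Y(Y-1)\cdots(Y-t+1)\ge t^t$.

At a low level, $\norm{\bv y}^2-1$ is such a sum, with mean at most $q\en(\bv x_e)\le\mu$. If it is below $2t$ and both sketches succeed, the norm estimate is at most $6t$ and $\bv y(e)=1$ is estimated with error below $1/2$. So $e$ is accepted.

Now let $j$ be high. For each window write $\bv y=\bv z+\bv r$, where $\bv z$ is supported on edges meeting $\{u,v\}$ and $\bv r$ on the other edges. Sampled edges are monochromatic. Hence $\bv y(f)$ is the difference of $\rho\circ\bv x_e$ across $f$ when $f$ is a sampled edge in the color class of $e$, and it is zero otherwise.

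\emph{Edges touching $e$.} Let $N_u$ consist of the edges $\{u,w\}\ne e$ with $\bv x_e(w)<2/3$. Let $N_v$ consist of the edges $\{v,w\}\ne e$ with $\bv x_e(w)>1/3$. In every window, $\bv z(e)=1$, and all other nonzeros of $\bv z$ lie in $(N_u\cup N_v)\cap S_j$.

Each edge of $N_u$ contributes at least $1/9$ to $\en(\bv x_e)$, so $q|N_u|\le9\mu$. These edges have distinct endpoints $w$, so they are sampled $t$-wise independently, each with probability $q$. The same holds for $N_v$. By \eqref{eq:scalar}, with probability at least $1-2^{1-t}$, each of the two sets has fewer than $2t$ sampled edges. In that event, one of the $4t$ windows contains none of the corresponding values $\bv x_e(w)$ in its interior. For this window, $\bv z$ is a $\{0,\pm1\}$ vector with at most $4t$ nonzeros.

\emph{Edges disjoint from $e$.} Such an edge is sampled and lies in the color class of $e$ with probability $\pi_j/\chi_j^2=q/\chi_j$. The ramp $\rho$ is $12t$-Lipschitz. So for each fixed window,
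\[
\E\norm{\bv r}^2\le(12t)^2\frac q{\chi_j}\en(\bv x_e)\le\frac{144t^2\mu}{\chi_j}.
\]
In any row of $\bv\Pi_j$, the entries have mean zero, are uncorrelated, have second moment at most $Q^4$, and are independent of $\bv r$. Apply Chebyshev's inequality and a union bound over the $O(t\log n)$ rows and all $4t$ windows. The probability that some entry of some $\bv\Pi_j\bv r$ has magnitude at least $1/2$ is
\[
O\big(t^4\mu\log n\cdot Q^4/\chi_j\big)=O\big(2^{-0.86j}\log^6n\big)\le2^{-3j/4},
\]
where the last step uses $2^{0.11j}\ge\log^{11}n$.

Outside these two failure events, consider the window found above. Rounding removes $\bv r$ exactly, so decoding gives $\hat{\bv z}=\bv z$. Then $\bv y-\hat{\bv z}=\bv r$ passes every check, and $e$ is accepted.
\end{proof}

\section{Sparsification of Weighted Graphs}\label{sec:weighted}
Suppose edges have integer weights in $[1,W]$, and each deletion reports the weight of the deleted edge. The reduction in \cite[Section 6]{KLM14} applies without change. Let $G_i$ contain the edges whose weight has bit $i$ equal to one, and run Theorem~\ref{thm:main} on each $G_i$ to obtain $H_i$. Since $\bv L=\sum_i2^i\bv L_{G_i}$, the graph $\sum_i2^iH_i$ is a $(1\pm\epsilon)$ spectral sparsifier. For $W\le\poly(n)$, this succeeds with high probability and multiplies the space and the number of edges by $O(\log(2W))$.

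\section{Using Limited Independence}\label{sec:random}
We cannot store an independent coin for every pair. Nisan's generator, which is used in \cite{KLM14}, would cost another logarithmic factor. Instead we use the fact that few of the relevant coins land heads. The following lemma is a standard inclusion--exclusion argument (compare \cite{EGL92}).

\begin{lemma}\label{lem:kwise}
Consider $k$-wise independent bits whose expectations sum to at most $k/12$. Their joint distribution is within total variation distance $4\cdot2^{-k}$ of the product distribution with the same marginals.
\end{lemma}
\begin{proof}
Let $X$ be the set of ones. For $|W|\le k$, the probability $p_W=\Pr[W\subseteq X]$ is the same under both distributions. Put $\Delta=\sum_{|W|=k}p_W\le(k/12)^k/k!\le(e/12)^k$. Under either distribution, $\Pr[|X|\ge k]\le\Delta$. For $|U|<k$, the Bonferroni inequalities give
\[
\Big|\Pr[X=U]-\sum_{W\supseteq U,\ |W|<k}(-1)^{|W|-|U|}p_W\Big|\le\sum_{W\supseteq U,\ |W|=k}p_W .
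\]
Summing over $U$, the $\ell_1$ distance between the distributions is at most $(2^{k+1}+2)\Delta\le4\cdot2^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
Let the integer $N=\Theta(\mu n\log n)$ be the bound in \eqref{eq:size}, which relies only on Lemma~\ref{lem:tail}. Set $k=24N$. Generate the coins for all levels and pairs by evaluating a random polynomial of degree less than $k$ over a binary field of size $\poly(n)$. The coin probabilities are powers of two, so they are realized exactly. The coins are $k$-wise independent and take $O(\mu n\log^2n)$ bits to store, which is within the budget.

Let $\hat S=\{e\in E:e\in S_{j(e)}\}$ be the sample produced by these coins, and let $M$ be its expected size given the colorings. The value of $M$ is the same for fully independent coins. If $M>2N$, then by Chebyshev's inequality independent coins would select more than $N$ edges with probability at least $1/2$. So \eqref{eq:size} implies that $M\le2N$ with high probability.

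Given such colorings, apply Lemma~\ref{lem:kwise} to the coins of the edges that are monochromatic at their own level. It follows that $\hat S$ can be coupled with a true colored sample $S$ so that $\hat S=S$ with high probability.

Let $F$ be the intersection of the output with $S$. By Lemma~\ref{lem:sound}, the output equals $F$ with high probability. By \eqref{eq:size} it then fits in the stated space, and we abort if it does not. Finally,
\[
\Pr[e\in S\setminus F]\le\Pr[\hat S\ne S]+q_e\Pr[e\text{ is rejected}\mid e\in\hat S].
\]
All rates are at least $2^{-J}$, and rates at high levels satisfy $q_e^{3/4}\le\log^{-2}n$. Lemma~\ref{lem:complete} therefore bounds the right side by $\delta_eq_e$.
\end{proof}

\appendix
\section{Concentration for Colored Samples}\label{app:tail}
\begin{proof}[Proof of Lemma~\ref{lem:tail}]
We first bound the trace exponential for one round, omitting the index $i$. Fix a symmetric matrix $\bv H$ and $\theta>0$, and let $a=e^\theta-1$.

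\emph{Coins.} Let $\bv W$ be the expectation of $\bv X$ given the colorings. Applying Lemma~\ref{lem:tropp}(a) to one coin at a time gives
\[
\E\big[\tr e^{\bv H+\theta\bv X}\mid\text{colorings}\big]\le\tr e^{\bv H+a\bv W}.
\]

\emph{Colors.} Write $\bv W=\bv W_0+\sum_{j\text{ high}}\sum_u\bv Y_{j,u}$. Here $\bv W_0$ is the deterministic contribution of the low levels. The matrix $\bv Y_{j,u}$ is the sum of $\pi_j\bv M_e$ over the edges $e=\{u,v\}$ with $v<u$ and $j(e)=j$ that are monochromatic at level $j$.

Given the color of $u$, the terms of $\bv Y_{j,u}$ are independent, and their total mean is at most $\nu\bv I$. Let $q=2^{-j}$. Since $q\norm{\bv M_e}\le\nu$, each term has norm at most $\min\{\pi_j,\chi_j\nu\}$. At a high level $\log n\le q^{-0.01}$, so
\[
\min\{\pi_j,\chi_j\nu\}\log n\le\min\{q^{0.09},q^{-0.91}\nu\}\le(q^{0.09})^{0.91}(q^{-0.91}\nu)^{0.09}=\nu^{0.09}.
\]
By Lemma~\ref{lem:tropp}(b), with high probability every $\bv Y_{j,u}$ has norm at most $R=C\nu^{0.09}$, for a constant $C$. Call the round \emph{good} if this holds. Let $\hat{\bv Y}_{j,u}$ equal $\bv Y_{j,u}$ when its norm is at most $R$, and zero otherwise.

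Reveal the colors level by level, in increasing order of $u$. The matrix $\hat{\bv Y}_{j,u}$ is determined once the color of $u$ at level $j$ is revealed. Its mean given the earlier colors is at most the deterministic matrix $\sum q_e\bv M_e$, where the sum is over the edges $e=\{u,v\}$ with $v<u$ and $j(e)=j$. These matrices and $\bv W_0$ add up to $\bv P$.

Let $\psi=\phi(a,R)$, so that $\psi\ge a\ge\theta$. Apply Lemma~\ref{lem:tropp}(a) to the $\hat{\bv Y}_{j,u}$ in reverse order. Since the trace exponential is monotone,
\[
\E\big[\mathbf 1\{\text{good}\}\tr e^{\bv H+\theta\bv X}\big]\le\tr e^{\bv H+\psi\bv P}.
\]

\emph{All rounds.} Replacing $\bv H$ by $\bv H-\theta\bv P$ gives
\[
\E\big[\mathbf 1\{\text{good}\}\tr e^{\bv H+\theta(\bv X-\bv P)}\big]\le e^{(\psi-\theta)\nu}\tr e^{\bv H}.
\]
This holds in every round, conditionally on the history. Iterating,
\[
\E\big[\mathbf 1\{\text{all rounds good}\}\tr e^{\theta\sum_i(\bv X_i-\bv P_i)}\big]\le n\,e^{T\nu(\psi-\theta)}.
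\]
All rounds are good with high probability. By Markov's inequality, with high probability
\begin{equation}\label{eq:master}
\lambda_{\max}\Big(\sum_i(\bv X_i-\bv P_i)\Big)\le\frac{T\nu(\psi-\theta)+O(\log n)}{\theta}.
\end{equation}

For part (a), $\psi-\theta=O(\theta^2)$ when $\theta\le1$. Take $\theta=\min\{1,\sqrt{(\log n)/T}\}$.

For part (b), take $\theta=0.09\ln(1/\nu)$. Then $a\le\nu^{-0.09}$ and $aR\le C$, so $\psi\le e^C\nu^{-0.09}$. Adding $\norm{\sum_i\bv P_i}\le T\nu$ to \eqref{eq:master} gives
\[
\Big\|\sum_i\bv X_i\Big\|\le\frac{T\nu\psi+O(\log n)}\theta=O\Big(\frac{T\sqrt\nu+\log n}{\log(1/\nu)}\Big).\qedhere
\]
\end{proof}

\end{document}
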